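# Near-Optimal Identification Of Heavy-Flavor Jets Using Short Vectors Of Locally Aggregated Descriptors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-flavor taggers such as JetVLAD compress the tracks of a jet into one pooled vector, and simulation alone cannot establish how much tagging power this discards. For $n$ tracks with $d$ features each, the best known general guarantee that nothing is lost requires $2nd+1$ pooled features. We prove that detector smearing reduces this to $O(\log^d(n/\varepsilon))$. With that many aggregated residuals, the background rejection at every efficiency is at least $e^{-2\varepsilon}$ times that of any tagger using the same inputs. The result assumes a smooth response acting independently on each particle, and assumes nothing about showering, fragmentation or decays. The original JetVLAD layer attains the same order once the multiplicity is appended to its output. For Gaussian resolution $\sigma$ and $n/\varepsilon$ above a power of $1/\sigma$, we show that the smallest size that reproduces every log-likelihood ratio to within $\varepsilon$ is $\min\{n,(\sigma^{-2}\log(n/\varepsilon))^d\}$, up to factors depending only on $d$. Independent pile-up tracks with a fixed smooth spectrum do not increase the size. All results are analytic, and no simulation is reported.

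## 1 Introduction

Jets initiated by charm and bottom quarks probe the mass dependence of parton energy loss in the quark-gluon plasma. They are recognized through the displaced decays of heavy hadrons. At RHIC energies they are rare, so a useful tagger must reject light jets by a factor of several hundred, and relative changes in a small misidentification rate matter.

Bielčíková, Kunnawalkam Elayavalli, Ponimatkin, Putschke and Sivic introduced JetVLAD for this task [1]. It treats a jet as a set of tracks and pools them with a NetVLAD layer [2]. In simulated proton-proton collisions it reached about 85% purity at 80% efficiency, using 33 clusters chosen by a scan. Other pooled models include particle flow networks [3] and the ATLAS tagger DIPS [4], both built on Deep Sets [5]. The leading LHC taggers are now transformers [6, 7]. The distance of trained taggers from the Neyman–Pearson optimum has been estimated numerically with generative models [8, 9]. These studies concern particular samples, and they leave open how large a pooled vector must be to keep all the flavor information.

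The general answer available so far comes from universal approximation. For $n$ points in $d$ dimensions, $2nd+1$ pooled features suffice to represent every continuous set function [10, 11]. At least $n$ are necessary for $d=1$ [12], and Syed, Nambiar and Siegel recently proved the lower bound $d(n-1)$ in general [13]. Much smaller summaries are known for independent, identically distributed observations, where one can approximate the log-density of a single observation [14, 15, 16]. Tracks in a jet are not of this kind. They are correlated by the shower, by momentum conservation and by decay chains, and the assignment of tracks to particles is hidden. Their density is a mixture of permanents, whose approximate independence has been studied in [17].

We show that the linear growth in $n$ disappears when the target is the likelihood ratio of smeared tracks. The required size falls to $\log^d n$ for every underlying physics model, and this order cannot be improved.

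Several ingredients are borrowed. The upper bounds use Barvinok's zero-free regions for the permanent and his method of truncating its logarithm [18]. Higher-order residuals were proposed for images in [19], and related moment pooling for jets in [20]. The lower bound uses the Borsuk–Ulam theorem, and appends common points to a colliding pair of sets, as in [12, 13]. The new steps are the cell-by-cell reduction of an arbitrary jet likelihood to these residuals, and a hard instance that is itself a secondary-vertex tagging problem.

Section 2 defines the samples and Section 3 the model. Section 4 relates score accuracy to the usual metrics. Section 5 bounds the error in terms of the hyper-parameters, Section 6 gives the tagging results, and Section 7 concludes. Two longer proofs are in the appendices.

## 2 Samples And Inputs

Each track has $d$ measured features, for example $(p_T,\eta,\phi,DCA_{xy},DCA_z)$. We rescale the accepted range to $W=[0,1]^d$. A *jet* is the multiset $X=\{x_1,\dots,x_k\}$ of all tracks in this fixed window. Clustering and fragmentation variables are functions of $X$, so taggers that use them are included in all comparisons below.

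The class is $y=0$ for light flavor and $y=1$ for heavy flavor, and it is defined at truth level. An event contains a random finite list of *sources* $\theta_1,\dots,\theta_N$, such as the true particles with their production points. **The law of this list in each class is arbitrary.** Shared quantities, such as an error in the primary vertex position, may be recorded in every $\theta_j$.

Given the list, the sources respond independently. Source $\theta$ gives one track with density $r(x|\theta)$ on $W$, or no track with probability $1-\int_W r(x|\theta)\,dx$. The fast simulation of [1] has this structure.

Summing over assignments of tracks to sources gives the density of $k$-track jets with respect to $dx_1\cdots dx_k/k!$:

$$
p_y(X)=\int \operatorname{per}\big[r(x_i|\theta_j)\big]_{i,j\le k}\;d\mu_{y,k}(\theta_1,\dots,\theta_k). \tag{2.1}
$$

Here $\operatorname{per}A=\sum_{\pi\in S_k}\prod_iA_{i\pi(i)}$. The positive measure $\mu_{y,k}$ includes the sum over which sources are seen and the probability of losing the rest. Only its positivity will be used. We write $\ell=\log(p_1/p_0)$.

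**Definition.** The response has *sharpness* $\Lambda\ge1$ if, for every source $\theta$ and every $c\in W$, the function $r(\cdot|\theta)$ is positive on $W$ and extends holomorphically to the polydisc $\|z-c\|_\infty<1/\Lambda$, with

$$
\left|\frac{r(z|\theta)}{r(c|\theta)}-1\right|\le\frac12 . \tag{2.2}
$$

Consider independent Gaussian smearing with means in $W$ and source-dependent widths of at least $\sigma\le1$. Then

$$
\left|\log\frac{r(z|\theta)}{r(c|\theta)}\right|\le\frac{d}{\sigma^2}\left(\frac1\Lambda+\frac1{2\Lambda^2}\right).
$$

For $\Lambda=4d/\sigma^2$ the right side is at most $3/8<\log(3/2)$, so (2.2) holds. Condition (2.2) is preserved by positive mixtures, which allows non-Gaussian tails. It does require nonzero resolution in every input, including the angles, which [1] left unsmeared.

## 3 Higher-Order JetVLAD Model

A *pooled layer of size $K$* is a map

$$
V(X)=\sum_{i=1}^k\Phi(x_i),\qquad \Phi:W\to\mathbb R^K,
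$$

where $\Phi$ has at most $K$ discontinuities on each segment parallel to a coordinate axis. Some such regularity is needed, since an arbitrary $\Phi$ can encode a whole jet in one real number. A *readout* is a function of $V(X)$ and $k$.

The layer used in [1] has $N_c$ clusters, with columns

$$
V_s=\sum_i\frac{e^{w_s\cdot x_i+b_s}}{\sum_{s'}e^{w_{s'}\cdot x_i+b_{s'}}}\,(x_i-c_s). \tag{3.1}
$$

Each column is normalized to unit length, and then so is the whole vector. This is a pooled layer of size $dN_c$ followed by a partial readout. The normalized output does not change when every track is repeated twice. It therefore cannot reproduce $\ell$ in general, for instance when the classes differ only in multiplicity.

Our layer keeps the counts and extends the residuals to higher order. Divide $W$ into $J^d$ equal cubic cells $C$ with centers $c_C$, and set

$$
V_{C,\alpha}=\sum_{x_i\in C}(x_i-c_C)^\alpha,\qquad \alpha\in\mathbb N_0^d,\quad|\alpha|\le m. \tag{3.2}
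$$

Its size is $K=J^d\binom{m+d}{d}$. The case $m=0$ is a histogram, and $m=1$ is hard-assignment VLAD with counts. The layer is computed in one pass over the tracks and does not depend on the physics model.

## 4 Classification Performance Metrics

We use the efficiency TPR, the misidentification probability FPR, the rejection $\mathrm{REJ}=1/\mathrm{FPR}$ and the purity PREC. They refer to jets with at most $n$ tracks, after any further cuts on measured quantities. Thresholds may be randomized at ties.

A score $S$ is *$\varepsilon$-accurate* if $|S-\ell|\le\varepsilon$ wherever $\ell$ is finite, and $S=\ell$ wherever $\ell=\pm\infty$. Accuracy gives a relative guarantee, which stays meaningful however small FPR is.

**Lemma 1.** *At every efficiency, a threshold on an $\varepsilon$-accurate score has at least $e^{-2\varepsilon}$ times the rejection of any tagger with that efficiency.*

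*Proof.* Let $P_0,P_1$ be the class measures restricted to the selected jets. Define $Q=e^{-S}P_1$ where $p_1>0$, and $Q=P_0$ elsewhere. Then $e^{-\varepsilon}P_0\le Q\le e^\varepsilon P_0$, and $e^S$ is the likelihood ratio of $P_1$ to $Q$.

Let $A$ be a threshold test on $S$, and let $B$ be any test with $P_1(B)=P_1(A)$. The Neyman–Pearson lemma gives $Q(A)\le Q(B)$. Hence

$$
P_0(A)\le e^\varepsilon Q(A)\le e^\varepsilon Q(B)\le e^{2\varepsilon}P_0(B).\qquad\square
$$

The odds $\mathrm{PREC}/(1-\mathrm{PREC})$ equal the ratio of class yields times $\mathrm{TPR}\cdot\mathrm{REJ}$. They obey the same bound for both balanced and cross-section weighted samples.

## 5 Sensitivity To Hyper-Parameters

Take $J\ge\Lambda$ and put $\rho=2J/\Lambda\ge2$. The error decreases geometrically with the order $m$.

**Theorem 1.** *Let the response have sharpness $\Lambda$. For each class there is a function $\hat p_y$ of the descriptor (3.2) such that every $k$-track jet satisfies*

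$$
e^{-\varepsilon_k}\,\hat p_y(V(X))\le p_y(X)\le e^{\varepsilon_k}\,\hat p_y(V(X)),\qquad \varepsilon_k=\frac{k\,\rho^{-m}}{\rho-1}. \tag{5.1}
$$

*In particular, $\log(\hat p_1/\hat p_0)$ is $2\varepsilon_n$-accurate on jets with at most $n$ tracks.*

We use two standard results.

- **Barvinok [18, Section 1].** A complex square matrix with $|z_{ij}-1|\le1/2$ for all $i,j$ has nonzero permanent.
- **Carathéodory's inequality.** If $g(t)=\sum_{s\ge1}g_st^s$ is holomorphic with $\operatorname{Re}g\le M$ on $|t|<\rho$, then $|g_s|\le2M\rho^{-s}$.

We first treat a single cell.

**Lemma 2.** *Let $x_1,\dots,x_k$ lie in a cell $C$ with center $c$. Let $h_1,\dots,h_l$, with $l\le k$, be positive on the cell and holomorphic on $\|z-c\|_\infty<1/\Lambda$, with $h_j(c)=1$ and $|h_j-1|\le1/2$. Put*

$$
A=\frac{(k-l)!}{k!}\sum_{\iota}\prod_{j=1}^lh_j(x_{\iota(j)}),
$$

*where $\iota$ runs over injections $\{1,\dots,l\}\to\{1,\dots,k\}$. There is a real polynomial $P$ in the $V_{C,\alpha}$, $|\alpha|\le m$, depending only on $k$, $m$ and the $h_j$, such that*

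$$
|\log A-P|\le\frac{l\,\rho^{-m}}{\rho-1}.
$$

*Proof.* Let $f(t)$ be $A$ with each $x_i$ replaced by $c+t(x_i-c)$. Since $\|x_i-c\|_\infty\le1/(2J)$, the function $f$ is holomorphic for $|t|<\rho$.

The quantity $k!\,f(t)$ is the permanent of a matrix with $l$ columns given by the $h_j$ and $k-l$ columns of ones. By Barvinok's theorem, $f$ has no zero in the disc. Also $f(0)=1$ and $|f|\le(3/2)^l$. Carathéodory's inequality for $g=\log f$ gives

$$
|g_s|\le2l\log(3/2)\,\rho^{-s}\le l\rho^{-s}.
$$

Since $f>0$ on $[0,1]$, we have $g(1)=\log A$. So $P=g_1+\dots+g_m$ has the stated error.

It remains to express $P$ through the descriptor. The Taylor coefficient $f_s$ is a real linear combination of sums

$$
\sum_\iota\prod_j(x_{\iota(j)}-c)^{\alpha_j},\qquad\sum_j|\alpha_j|=s.
$$

Remove the injectivity constraint by inclusion–exclusion over coincidences among the indices. Each such sum becomes a polynomial in the $V_{C,\alpha}$ with $|\alpha|\le s$. Finally, $g_s$ is a polynomial in $f_1,\dots,f_s$. $\square$

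*Proof of Theorem 1.* Let $k_C=V_{C,0}$. Group the terms of the permanent in (2.1) by the set $I_C$ of sources assigned to each cell:

$$
\operatorname{per}[r(x_i|\theta_j)]=\sum_{(I_C):\,|I_C|=k_C}\ \prod_C\Big(k_C!\prod_{j\in I_C}r(c_C|\theta_j)\Big)A_{C,I_C}. \tag{5.2}
$$

The sum runs over partitions of $\{1,\dots,k\}$ indexed by the cells. The factor $A_{C,I_C}$ is the quantity in Lemma 2 with $l=k_C$ and $h_j=r(\cdot|\theta_j)/r(c_C|\theta_j)$.

Replace each $A_{C,I_C}$ by $e^P$. The result depends on the tracks only through $V(X)$. Since $\sum_Ck_C=k$, each term of (5.2) changes by a factor in $[e^{-\varepsilon_k},e^{\varepsilon_k}]$. All terms are nonnegative, so the same bound holds for the sum and for its integral against $\mu_{y,k}$. That integral defines $\hat p_y$. $\square$

The full permanent never has to be zero-free. Complex analysis is used inside each cell, and positivity handles both the assignment between cells and the unknown physics. The proof also applies if, for each source and each cell, the response either vanishes on the cell or satisfies (2.2) at its center.

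Table 1 shows the sizes that follow from choosing $J$ and $m$ so that $2\varepsilon_n\le\varepsilon$. From here on, $0<\varepsilon\le1/4$ and $L=\log(n/\varepsilon)$.

| Descriptor | Sufficient size |
|---|---|
| Injective pooling [10, 11] | $2nd+1$ |
| Counts, $m=0$ | $O_d\big(\Lambda^d(n/\varepsilon)^d\big)$ |
| Counts and first residuals, $m=1$ | $O_d\big(\Lambda^d(n/\varepsilon)^{d/2}\big)$ |
| Residuals to order $m=\lceil\log_2(2n/\varepsilon)\rceil$ | $O_d\big(\Lambda^dL^d\big)$ |

*Table 1: Sizes that guarantee an $\varepsilon$-accurate score for every physics model.*

## 6 Heavy-Flavor Jet Tagging With Near-Optimal Rejection

**Theorem 2.** *Let the response have sharpness $\Lambda$. Each of the following layers can be chosen independently of the two classes. For any two classes, it admits an $\varepsilon$-accurate readout on jets with at most $n$ tracks.*

*(a) The layer (3.2), of size*

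$$
K=\lceil\Lambda\rceil^d\binom{\lceil\log_2(2n/\varepsilon)\rceil+d}{d}.
$$

*(b) For $d\ge2$, the normalized layer (3.1) with $N_c\le C(d,\Lambda)L^d$ clusters and the multiplicity appended. Here the readout is continuous at each multiplicity where $\ell$ is finite.*

*In both cases the rejection at every efficiency is at least $e^{-2\varepsilon}$ times that of any tagger acting on $X$.*

*Proof.* For (a), take $J=\lceil\Lambda\rceil$ and $m=\lceil\log_2(2n/\varepsilon)\rceil$ in Theorem 1. Then $2\varepsilon_n\le2n\,2^{-m}\le\varepsilon$. Part (b) is proved in Appendix A. The last statement is Lemma 1. $\square$

The comparison includes transformers of any size and taggers with explicit vertex fitting, provided they use the same inputs. For example, $\varepsilon=0.005$ retains 99% of the optimal rejection. Order $m=16$ achieves this for $n=100$, and $m=22$ for $n=10^4$.

We next show that the size cannot be reduced, even when the features are trained for the particular problem. Let the response be an isotropic Gaussian of width $\sigma\le1$ with mean in $W$, times a constant positive tracking efficiency. Let $K^*(n,\varepsilon,\sigma)$ be the least $K$ such that every pair of classes admits a pooled layer of size at most $K$ with an $\varepsilon$-accurate readout on jets with at most $n$ tracks.

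**Theorem 3.** *There are positive constants $c_d,C_d,C_d'$ such that, for $n\ge4$ and $L\ge C_d(1+\log\sigma^{-2})$,*

$$
c_d\min\Big\{n,\Big(\frac L{\sigma^2}\Big)^d\Big\}\le K^*(n,\varepsilon,\sigma)\le C_d'\min\Big\{n,\Big(\frac L{\sigma^2}\Big)^d\Big\}.
$$

*The lower bound holds already when light jets have only a primary vertex and heavy jets have one additional vertex.*

For the upper bound, use Theorem 2(a) with $\Lambda=4d/\sigma^2$, or a continuous layer of size $2nd+1$ that is injective on multisets of at most $n$ points [11, Theorem 3.3]. The lower bound is proved in Appendix B. It applies to (3.1), so at fixed $\sigma$ and $\varepsilon$ the order $\log^dn$ in Theorem 2(b) is also optimal.

Theorem 3 asks for accuracy on every jet, however unlikely. If a small absolute error in the rates is acceptable, the dependence on resolution improves from $\sigma^{-2d}$ to $\sigma^{-d}$, up to logarithms.

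**Corollary 1.** *Suppose there are at most $n$ sources, smeared by independent Gaussians with arbitrary means and widths $\sigma_a(\theta)\ge\sigma$, where $\sigma\le1$. For $0<\delta<1$ put $t=\sqrt{2\log(2dn/\delta)}$, and use the layer of Theorem 2(a) with $\Lambda=4dt/\sigma$. There is a readout with the following property. For any tagger with rates* TPR *and* FPR, *some threshold has efficiency at least $\mathrm{TPR}-2\delta$ and misidentification probability at most $e^{2\varepsilon}(\mathrm{FPR}+\delta)+\delta$.*

*Proof.* Modify the response by discarding a track whose cell does not meet the box $|x_a-\theta_a|\le t\sigma_a$, $a=1,\dots,d$. Each source is affected with probability at most $2de^{-t^2/2}=\delta/n$. So each class law changes by at most $\delta$ in total variation.

The center of a retained cell has $|c_a-\theta_a|\le t\sigma_a+1/(2\Lambda)$. On its polydisc,

$$
\left|\log\frac{r(z|\theta)}{r(c|\theta)}\right|\le d\left(\frac t{\Lambda\sigma}+\frac1{(\Lambda\sigma)^2}\right)\le\frac5{16}<\log\frac32 .
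$$

Theorem 1 and Lemma 1 therefore apply to the modified laws. Transferring the competing tagger to those laws, and our threshold test back, changes each rate by at most $\delta$ each time. $\square$

Finally we consider pile-up. Tracks clustered at additional vertices, as in [1], are further sources and are covered by Theorem 2. Diffuse pile-up or underlying-event tracks obey a stronger bound.

**Corollary 2.** *Suppose a jet consists of the tracks of at most $N_0$ sources, together with background tracks drawn independently from a fixed density $b$. The number of background tracks may have any law, depending on the class and the sources. If $r(\cdot|\theta)/b$ has sharpness $\Lambda$, then Theorem 2(a) holds with $N_0$ in place of $n$, at every total multiplicity.*

*Proof.* Divide $p_y(X)$ by $\prod_ib(x_i)$, which cancels in $\ell$. The quotient is a positive mixture, over sets $I$ of detected sources, of

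$$
\sum_\iota\prod_{j\in I}\frac{r(x_{\iota(j)}|\theta_j)}{b(x_{\iota(j)})}.
$$

Here $\iota$ injects $I$ into the tracks, and the mixture weights depend on $X$ only through $k$. Group the terms by the subset $I_C$ sent to each cell, and apply Lemma 2 with $l=|I_C|$. The errors add to at most $N_0\rho^{-m}/(\rho-1)$. $\square$

The hypothesis holds with $3\Lambda$ whenever $r$ and $b$ each have sharpness $\Lambda$. Indeed, on the smaller polydisc the Schwarz lemma puts both ratios within $1/6$ of one, and hence their quotient within $2/5$.

## 7 Conclusions And Outlook

We have shown that one layer of locally aggregated descriptors can come within any fixed factor of the optimal heavy-flavor rejection, at all working points and for arbitrary underlying physics. The size needed grows as $\log^dn$, compared with $2nd+1$ in the previous general guarantee. For Gaussian smearing, the dependence on multiplicity, accuracy and resolution is sharp in the range of Theorem 3. Diffuse pile-up adds nothing to the size.

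These results bound what the descriptor can retain. They give no new purity figure for the samples of [1], and they do not bound the size or training cost of the readout. The resolution factor is large for a real vertex detector. At the multiplicities of proton-proton jets at RHIC, $2nd+1$ remains the smaller guarantee, so the gain concerns high occupancy or few, coarsely measured inputs. The lower bound concerns uniform accuracy of the score, and a smaller layer may suffice for a single working point.

Two questions remain. The constant in Theorem 2(b) grows much faster than $\Lambda^d$, and its construction is poorly conditioned; we do not know whether soft assignments can match the resolution dependence of (3.2). It also remains to measure the benefit of counts and low-order residuals in a trained tagger.

## Appendix A Soft Assignments

We prove Theorem 2(b). We use a second theorem of Barvinok [18, Section 1]: if $0\le a<1$ and $\tau=(1-a)\sin(\pi/4-\arctan a)$, then a square matrix with $|1-\operatorname{Re}z_{ij}|\le a$ and $|\operatorname{Im}z_{ij}|\le\tau$ has nonzero permanent.

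**Step 1: global power sums suffice.** Let $c$ be the center of $W$, let $h_j=r(\cdot|\theta_j)/r(c|\theta_j)$, and put $H=2^{\lceil\Lambda\rceil}$. Applying (2.2) in $\lceil\Lambda\rceil$ steps along a segment gives $H^{-1}\le h_j\le H$ on $W$.

Take $a=1-1/(2H^2)$, and choose $\omega>0$ with $\Lambda\omega/4\le\min\{\tau,1/(2H^2)\}$. Let $U$ be the open $\omega$-neighborhood of $[0,1]$ in $\mathbb C$. Each function $t\mapsto h_j(c+t(x_i-c))/H$ extends holomorphically to $U$. By the Schwarz lemma its values lie within $\Lambda\omega/4$ of $[H^{-2},1]$. Barvinok's theorem shows that

$$
f(t)=\frac1{k!}\operatorname{per}\big[h_j(c+t(x_i-c))\big]
$$

has no zero in $U$. Thus $g=\log f$ is holomorphic there, with $g(0)=0$ and $\operatorname{Re}g\le k\log(2H)$.

Let $\psi$ map the unit disc conformally onto $U$ with $\psi(0)=0$, and put $\kappa=|\psi^{-1}(1)|<1$. This number depends only on $\Lambda$. The Taylor coefficients of $g\circ\psi$ have modulus at most $2k\log(2H)$.

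Suppose two $k$-track jets have equal power sums through degree $m$. As in Lemma 2, their functions $g$ agree through order $m$, and hence so do their functions $g\circ\psi$. Their log-permanents therefore differ by at most

$$
4n\log(2H)\,\frac{\kappa^{m+1}}{1-\kappa}\le\frac\varepsilon8 \tag{A.1}
$$

for a suitable $1\le m\le C(\Lambda)L$, uniformly in the sources.

**Step 2: the layer recovers the power sums approximately.** For each $\alpha\in\mathbb N_0^d$ with $|\alpha|\le m-1$, use two clusters with $w=\delta\alpha$ and zero bias. Give them the centers $2e_1$ and $2e_1+e_2$. This uses $2\binom{m-1+d}{d}$ clusters.

The two normalized columns give the directions from these centers to the same weighted mean of the tracks,

$$
\nabla\Psi(\delta\alpha)\in W,\qquad\Psi(w)=\log\sum_i\beta_ie^{w\cdot x_i}.
$$

Here $\beta_i$ is proportional to the reciprocal of the softmax denominator at $x_i$, with $\sum_i\beta_i=1$. The line through the two centers misses $W$, so the directions determine $\nabla\Psi(\delta\alpha)$. The final normalization only divides by $\sqrt{N_c}$.

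Divided differences of these values give the derivatives of $\Psi$ at zero, of orders $1$ through $m$, with error $O(\delta)$. The error is uniform because all derivatives of $\Psi$ are cumulants of probability measures on $W$. Also $\beta_i=(1+O(\delta))/k$. Hence two jets with equal multiplicity and equal output have power sums through degree $m$ that differ by $O(\delta)$. The constant depends only on $n,m,d$.

**Step 3: the readout.** By (2.2), $\log r$ is Lipschitz on $W$ uniformly in the source. The log-permanent is therefore Lipschitz in the tracks, uniformly in the sources.

For small enough $\delta$, equal multiplicity and output force the log-permanents to differ by at most $\varepsilon/4$. Otherwise, let $\delta\to0$ and take a convergent subsequence of violating pairs of jets. The limiting pair has equal power sums, which contradicts (A.1) and the uniform Lipschitz bound.

For fixed $k$, each $p_y$ is either identically zero or everywhere positive. In the first case $k$ determines the score. In the second, (2.1) shows that equal outputs imply $|\ell(X)-\ell(X')|\le\varepsilon/2$.

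By compactness of $W^k$, there is a radius within which closeness of outputs implies $|\ell(X)-\ell(X')|<\varepsilon$. Cover the image of the layer by finitely many open balls of that radius, centered at outputs of jets $X_s$. Average the values $\ell(X_s)$ with a continuous partition of unity subordinate to these balls. This is the required readout. The empty jet is identified by $k=0$. $\square$

## Appendix B Lower Bound

We prove the lower bound of Theorem 3. Put $\lambda=\sigma^{-2}$ and

$$
M=\Big\lfloor\min\Big\{(n/4)^{1/d},\frac{\lambda L}{64\pi}\Big\}\Big\rfloor,\qquad D=M^d,\qquad R=\Big\lfloor\frac n{4D}\Big\rfloor\ge\frac n{8D},
$$

$$
\gamma=\frac1{4\pi M\lambda\sqrt n},\qquad B=(d+1)\lambda+L.
$$

Taking $C_d\ge64\pi$ ensures $M\ge1$. We construct a problem that requires $K\ge D$. This suffices, since $D\ge2^{-d}\min\{n/4,(\lambda L/64\pi)^d\}$.

**Step 1: the two classes.** For $a\in\{1,\dots,M\}^d$ let $y_a=(a-\tfrac12\mathbf 1)/M$. For $u\in[-\gamma,\gamma]^D$, let $X(u)$ contain $R$ copies of each point $y_a+u_ae_1$. These points lie in $W$.

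For $j\in\{1,\dots,M\}^d$ let $w_j=\lambda j/(2M)$. With $\zeta(v)=\log(1+e^v)$, define

$$
G_X(j,b)=\sum_{x\in X}\zeta(w_j\cdot x+b),\qquad G_u=G_{X(u)}.
$$

Let $\nu$ be the uniform law of $(j,b)$ on $\{1,\dots,M\}^d\times[-B,B]$.

Both classes have $4RD\le n$ sources. In the light class, all sit at the center $\theta_0$ of $W$. In the heavy class, first draw a hidden pair $(j,b)$. Then place each source independently at $\theta_j=\theta_0+\sigma^2w_j\in W$ with probability $q$, and at $\theta_0$ otherwise.

The Gaussian response gives $r(x|\theta_j)/r(x|\theta_0)=e^{w_j\cdot x-\beta_j}$ for a constant $\beta_j$. Choose $q/(1-q)=e^{b+\beta_j}$. The likelihood ratio of one track, given $(j,b)$, is then $(1-q)e^{\zeta(w_j\cdot x+b)}$.

Give $(j,b)$ the prior proportional to $(1-q)^{-4RD}e^{-4G_0}\,d\nu$. For jets in which all $4RD$ tracks are seen,

$$
\ell(X)=\text{const}+\log\mathbb E_\nu\,e^{G_X-4G_0}. \tag{B.1}
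$$

Fix any pooled layer with an $\varepsilon$-accurate readout for this problem.

**Step 2: a collision forces a small variance.** Suppose $V(X(u))=V(X(u'))$. Let $\bar u=-(u+u')/2$ and $Y=X(\bar u)+X(\bar u)$, where $+$ is multiset union. The three jets

$$
X(u)+X(u)+Y,\qquad X(u)+X(u')+Y,\qquad X(u')+X(u')+Y
$$

have the same pooled vector and multiplicity, and hence the same score. Their exponents in (B.1) are $E+T$, $E$ and $E-T$, where

$$
E=G_u+G_{u'}+2G_{\bar u}-4G_0,\qquad T=G_u-G_{u'}.
$$

The terms of $E$ linear in the displacements cancel. Since $0\le\zeta''\le1/4$, we get $0\le E\le n\lambda^2\gamma^2/32\le1/32$.

Let $\tilde\nu$ be the probability measure proportional to $e^E\nu$, and let $T'$ be an independent copy of $T$ under it. The second difference of the three values of $\ell$ is at most $4\varepsilon$. Therefore

$$
e^{4\varepsilon}\ge\mathbb E_{\tilde\nu}e^T\;\mathbb E_{\tilde\nu}e^{-T}=\mathbb E_{\tilde\nu}\cosh(T-T')\ge1+\operatorname{Var}_{\tilde\nu}T\ge1+e^{-1/32}\operatorname{Var}_\nu T.
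$$

As $\varepsilon\le1/4$, this gives

$$
\operatorname{Var}_\nu T\le8\varepsilon. \tag{B.2}
$$

**Step 3: a small variance forces small Fourier coefficients.** Define

$$
\Delta(j)=\sum_{x\in X(u)}e^{-2\pi ij\cdot x}-\sum_{x\in X(u')}e^{-2\pi ij\cdot x}.
$$

Write $\|\Delta\|$ for its root mean square over $j$. Put $\xi=4\pi M/\lambda$, so that $\xi w_j=2\pi j$. Put $h=\pi/\xi\le\lambda/4$, and let $\mathcal Df(b)=f(b+h)-2f(b)+f(b-h)$.

The function $\mathcal D\zeta$ is the convolution of the logistic density $\zeta''$ with $(h-|b|)_+$. Their Fourier transforms at $\xi$ are $\pi\xi/\sinh\pi\xi$ and $4/\xi^2$. Hence

$$
\int_{\mathbb R}e^{i\xi b}\,\mathcal DT(j,b)\,db=\frac{4\pi}{\xi\sinh\pi\xi}\,\Delta(j). \tag{B.3}
$$

For $|v|\ge h$, the identity $\zeta(v)=v_++\log(1+e^{-|v|})$ gives $0\le\mathcal D\zeta(v)\le2e^{h-|v|}$. Also $|w_j\cdot x|\le d\lambda/2$. So for $|b|>d\lambda+L$ we have $|\mathcal DT|\le\frac n2e^{d\lambda-|b|}$. This range contributes at most $ne^{-L}=\varepsilon$ to the integral.

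The remaining range contributes at most $4\int_{-B}^B|T-\mathbb E_\nu T|\,db$. By Cauchy–Schwarz and (B.2), the left side of (B.3) has root mean square at most $8B\sqrt{8\varepsilon}+\varepsilon\le24B\sqrt\varepsilon$. Using $\xi e^{\pi\xi}\le e^{4\xi}$ and $4\xi\le L/4$, we obtain

$$
\|\Delta\|\le B\sqrt\varepsilon\,e^{L/4}. \tag{B.4}
$$

**Step 4: the Fourier coefficients control the displacement.** Let $v=u-u'$. For each $a$,

$$
e^{-2\pi ij_1u_a}-e^{-2\pi ij_1u_a'}=-2\pi ij_1v_a(1+z),\qquad|z|\le2\pi M\gamma.
$$

Since $j_1\ge1$,

$$
\frac{|\Delta(j)|}{2\pi R}\ge\Big|\sum_av_ae^{-2\pi ij\cdot y_a}\Big|-2\pi M\gamma\sqrt D\,\|v\|_2.
$$

By the discrete Parseval identity, the first term on the right has root mean square $\|v\|_2$. The second is at most $\|v\|_2/2$. Thus $\|\Delta\|\ge\pi R\|v\|_2$. Together with (B.4), every collision satisfies

$$
\|u-u'\|_2\le\frac{8DB\sqrt\varepsilon\,e^{L/4}}{\pi n}. \tag{B.5}
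$$

**Step 5: a small layer has a wider collision.** Suppose $K<D$. On each segment $\{y_a+se_1:|s|\le\gamma\}$, the map $\Phi$ has at most $D-1$ discontinuities. It is therefore continuous on some closed subsegment of length $\gamma/D$.

So $u\mapsto V(X(u))$ is continuous on a cube of that side, and on its inscribed sphere $S^{D-1}$. By the Borsuk–Ulam theorem, a continuous map $S^{D-1}\to\mathbb R^K$ with $K<D$ identifies two antipodal points. This is a collision with $\|u-u'\|_2=\gamma/D$.

Substituting in (B.5) and using $\sqrt{n/\varepsilon}=e^{L/2}$ gives

$$
e^{L/4}\le32\lambda M^{2d+1}B\le32\lambda(\lambda L)^{2d+1}\big((d+1)\lambda+L\big).
$$

This is false when $L\ge C_d(1+\log\lambda)$ and $C_d$ is large enough. Hence $K\ge D$. $\square$

## References

[1] J. Bielčíková, R. Kunnawalkam Elayavalli, G. Ponimatkin, J. H. Putschke and J. Sivic, *Identifying heavy-flavor jets using vectors of locally aggregated descriptors*, arXiv:2005.01842.

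[2] R. Arandjelović, P. Gronat, A. Torii, T. Pajdla and J. Sivic, *NetVLAD: CNN architecture for weakly supervised place recognition*, arXiv:1511.07247.

[3] P. T. Komiske, E. M. Metodiev and J. Thaler, *Energy flow networks: Deep Sets for particle jets*, arXiv:1810.05165.

[4] ATLAS Collaboration, *Deep Sets based neural networks for impact parameter flavour tagging in ATLAS*, ATL-PHYS-PUB-2020-014.

[5] M. Zaheer et al., *Deep Sets*, arXiv:1703.06114.

[6] ATLAS Collaboration, *Transforming jet flavour tagging at ATLAS*, arXiv:2505.19689.

[7] U. Sarkar, *Machine learning in online and offline reconstruction and identification with CMS*, arXiv:2602.08010.

[8] J. Geuskens et al., *The fundamental limit of jet tagging*, arXiv:2411.02628.

[9] S. Koller and H. Reyes-González, *The fundamental limit of jet tagging: Beyond top jets*, arXiv:2607.29508.

[10] N. Dym and S. J. Gortler, *Low-dimensional invariant embeddings for universal geometric learning*, arXiv:2205.02956.

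[11] T. Amir, S. J. Gortler, I. Avni, R. Ravina and N. Dym, *Neural injective functions for multisets, measures and graphs via a finite witness theorem*, arXiv:2306.06529.

[12] E. Wagstaff, F. B. Fuchs, M. Engelcke, M. A. Osborne and I. Posner, *Universal approximation of functions on sets*, arXiv:2107.01959.

[13] A. Syed, A. Nambiar and J. W. Siegel, *Embedding dimension lower bounds for universality of Deep Sets and Janossy pooling*, arXiv:2605.08377.

[14] A. R. Barron and C.-H. Sheu, *Approximation of density functions by sequences of exponential families*, Ann. Statist. **19** (1991) 1347.

[15] J. H. Huggins, R. P. Adams and T. Broderick, *PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference*, arXiv:1709.09216.

[16] A. Wehenkel, M. Kagan, L. Heinrich and C. Pollard, *It just takes two: Scaling amortized inference to large sets*, arXiv:2605.07972.

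[17] Y. Han and J. Niles-Weed, *Approximate independence of permutation mixtures*, arXiv:2408.09341.

[18] A. Barvinok, *Approximating permanents and hafnians*, Discrete Analysis 2017:2, arXiv:1601.07518.

[19] D. Picard and P.-H. Gosselin, *Improving image similarity with vectors of locally aggregated tensors*, Proc. IEEE ICIP (2011).

[20] R. Gambhir, A. Osathapan and J. Thaler, *Moments of clarity: Streamlining latent spaces in machine learning using moment pooling*, arXiv:2403.08854.
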